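\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb{R}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Blow-up for the full ARKS model]{Blow-up despite dominant repulsion in the three-dimensional full attraction-repulsion Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the full attraction-repulsion Keller-Segel (ARKS) system
\begin{equation}\tag{$\ast$}
\begin{cases}
u_t=\Delta u-\nabla\cdot(\chi u\nabla v)+\nabla\cdot(\xi u\nabla w),\\
\tau_1v_t=D_1\Delta v+\alpha u-\beta v,\\
\tau_2w_t=D_2\Delta w+\gamma u-\delta w
\end{cases}
\end{equation}
with Neumann boundary conditions in a smooth bounded domain of $\R^3$. For $\tau_1=\tau_2=0$, all solutions are known to be bounded when repulsion dominates, that is, when $\frac{\xi\gamma}{\chi\alpha}\ge\frac{D_2}{D_1}$. We show that this principle fails for the fully parabolic system. Finite-time blow-up occurs whenever $\frac{\xi\gamma}{\chi\alpha}<\max\{\frac{D_2}{D_1},\varepsilon\frac{\tau_2}{\tau_1}\}$, where $\varepsilon>0$ depends only on an upper bound for $\tau_1/D_1$. Hence no strength of repulsion rules out blow-up for all relaxation times, even for all small ones. The result also covers the whole attraction-dominated range with unequal diffusion rates. The singularity is asymptotically self-similar, and it can be placed at any interior point for any cell mass.
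\end{abstract}

\subjclass[2020]{35B44, 35C06, 35K51, 35Q92, 92C17}
\keywords{Chemotaxis, attraction-repulsion, finite-time blow-up, self-similar solution}
\maketitle

\section{Introduction}
Microglia respond both to a chemical that attracts them and to one that repels them. Luca et al.\ \cite{Luca} modelled their aggregation in Alzheimer's disease by the ARKS system
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\nabla\cdot(\chi u\nabla v)+\nabla\cdot(\xi u\nabla w),&x\in\Omega,\ t>0,\\
\tau_1v_t=D_1\Delta v+\alpha u-\beta v,&x\in\Omega,\ t>0,\\
\tau_2w_t=D_2\Delta w+\gamma u-\delta w,&x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=0,&x\in\partial\Omega,\ t>0,\\
(u,\tau_1v,\tau_2w)(x,0)=(u_0,\tau_1v_0,\tau_2w_0)(x),&x\in\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is a smooth bounded domain, $u$ is the cell density, and $v$ and $w$ are the concentrations of the attractant and the repellent. The relaxation times $\tau_1,\tau_2$ are nonnegative and the other parameters are positive.

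For $\xi=0$ one recovers the classical Keller-Segel system, which has radial solutions that blow up in finite time when $n\ge3$ \cite{Win}. For $\chi=0$ one obtains the repulsive system. Its solutions are global and smooth when $n=2$ \cite{CLM}, while their regularity for $n=3$ is a long-standing open problem (see \cite{LLM}). The basic question about \eqref{sys} is which of the two effects prevails.

For $\tau_1=\tau_2=0$ this was answered by Tao and Wang \cite{TW}. After dividing the signal equations by $D_1$ and $D_2$, their theorem says that all solutions are global and bounded, in every dimension, if
\begin{equation}\label{rep}
\frac{\xi\gamma}{D_2}\ge\frac{\chi\alpha}{D_1}.
\end{equation}
In the opposite case blow-up occurs already in the plane. One therefore says that \emph{repulsion dominates} when \eqref{rep} holds. The same condition gives boundedness in the plane for $\tau_1=1$, $\tau_2=0$ \cite{JW16}.

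Less is known when $\tau_1=\tau_2=1$. For $D_1=D_2$, dominant repulsion gives bounded solutions in the plane \cite{Jin,LT} and global weak solutions in three dimensions \cite{Jin}. For $D_1=D_2$ and dominant attraction, radial blow-up in three-dimensional balls was proved by Chiyo and Yokota \cite{CY} for $\beta=\delta$ and by Lankeit \cite{Lan} in general. These works rest on the equation for $\chi v-\xi w$, which is useful only if the two signals diffuse at the same rate. Jin and Wang \cite{JW20} reached $D_1\ne D_2$ through a new Lyapunov functional. They proved boundedness and convergence in the plane when
\begin{equation}\label{JW}
\frac{\xi\gamma}{\chi\alpha}\ge\max\Big\{\frac{D_1}{D_2},\frac{D_2}{D_1},\frac\beta\delta,\frac\delta\beta\Big\},
\end{equation}
and asked whether solutions can blow up when \eqref{JW} fails.

We study blow-up in the physical dimension $n=3$. To our knowledge, no three-dimensional blow-up result for the fully parabolic system has covered unequal diffusion rates, and none has covered any parameters satisfying \eqref{rep}. Our theorem does both.

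\begin{theorem}\label{main}
For every $L>0$ there is $\varepsilon=\varepsilon(L)\in(0,1)$ with the following property. Suppose that all parameters in \eqref{sys} are positive, $\tau_1/D_1\le L$, and
\begin{equation}\label{cond}
\frac{\xi\gamma}{\chi\alpha}<\max\Big\{\frac{D_2}{D_1},\ \varepsilon\,\frac{\tau_2}{\tau_1}\Big\}.
\end{equation}
Let $\Omega\subset\R^3$ be a smooth bounded domain, $x_0\in\Omega$, and let $\bar u,\bar v,\bar w\in C^\infty(\bar\Omega)$ be positive. Let $1\le p<\frac32$, $1\le q<3$ and $\eta>0$. Then there are positive $u_0,v_0,w_0\in C^\infty(\bar\Omega)$ with $\int_\Omega u_0=\int_\Omega\bar u$ and
\[
\|u_0-\bar u\|_{L^p}+\|v_0-\bar v\|_{W^{1,q}}+\|w_0-\bar w\|_{W^{1,q}}<\eta
\]
such that the classical solution of \eqref{sys} blows up at a time $T<\eta$. The density $u$ stays bounded outside every neighbourhood of $x_0$, and
\begin{equation}\label{asym}
\Big\|(T-t)u(\cdot,t)-U\Big(\frac{|\cdot-x_0|}{\sqrt{T-t}}\Big)\Big\|_{L^\infty(\Omega)}\le C(T-t)^\mu
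\end{equation}
for some $\mu>0$ and a smooth function $U$ with $0<U(r)\le C(1+r)^{-2}$.
\end{theorem}

\begin{remark}
Fix $\chi,\xi,\alpha,\beta,\gamma,\delta,D_1,D_2$, with repulsion dominating by an arbitrarily large factor. For every $\tau_2>0$, blow-up occurs for all small $\tau_1>0$. For every $\tau_1>0$, it occurs for all large $\tau_2$. Thus no condition on those eight parameters alone guarantees global classical solvability in three dimensions. In particular, the boundedness theorem of \cite{TW} fails at relaxation times $(\tau_1,\tau_2)$ arbitrarily close to $(0,0)$.
\end{remark}

\begin{remark}
If \eqref{rep} fails, Theorem \ref{main} needs no further condition on the parameters. This extends \cite{CY,Lan} to all diffusion rates, all relaxation times and all domains. In the setting $\tau_1=\tau_2=1$ of \cite{JW20}, the theorem gives blow-up for $1\le\frac{\xi\gamma}{\chi\alpha}<\frac{D_2}{D_1}$ and for $\frac{D_2}{D_1}\le\frac{\xi\gamma}{\chi\alpha}<\varepsilon$, with $\varepsilon$ independent of $D_2$. So neither $\xi\gamma\ge\chi\alpha$ nor \eqref{rep} prevents blow-up by itself.
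\end{remark}

\noindent\textbf{Outline of proof}: Condition \eqref{rep} compares the two signals at equilibrium. A collapse that is wide compared with the diffusion length of the repellent does not feel this equilibrium. It feels the production rate $\xi\gamma/\tau_2$ instead. We make this precise by constructing backward self-similar solutions, without using any energy functional.

Section \ref{s3} shows that one self-similar profile is enough to give Theorem \ref{main}. We remove finitely many unstable modes, as in \cite{CRS,CZ}, and localize by an inner-outer gluing in the spirit of \cite{CDM}.

Section \ref{s4} constructs the profiles. When attraction dominates, we match along the spiral around a singular steady state. This idea is known for scalar equations \cite{CRS,HMV,NWZ}. For our six-dimensional system the difficulty is transversality, which we prove for all parameters by complex analysis (Lemma \ref{trans}). When repulsion dominates there is no such steady state, and we perturb from systems without repellent. The perturbation is singular, since the repellent acts on high frequencies with its full equilibrium strength. For small $\tau_1/D_1$ we also drop cell diffusion, and find a smooth limit profile by shooting between two consecutive resonances, an idea used for compressible fluids in \cite{MRRS}. We then restore both terms in a space of holomorphic functions, where the repellent becomes a small bounded operator.

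Some questions remain. We do not claim that our solutions are stable, and the constant $\varepsilon$ is not explicit. It would be interesting to know whether it can be replaced by $1$. Theorem \ref{main} also says nothing under \eqref{JW}. For $D_1=D_2$ and $\beta=\delta$ that case contains the open problem for the repulsive system.

\section{Some basic estimates}
Put $v=\frac{\alpha}{D_1}v_1$, $w=\frac{\gamma}{D_2}v_2$, $\beta_1=\beta/D_1$, $\beta_2=\delta/D_2$ and
\[
a=\frac{\chi\alpha}{D_1},\qquad b=\frac{\xi\gamma}{D_2},\qquad\sigma_i=\frac{\tau_i}{D_i},\qquad\kappa=\frac{b\sigma_1}{a\sigma_2}=\frac{\xi\gamma\tau_1}{\chi\alpha\tau_2}.
\]
Then \eqref{sys} becomes
\begin{equation}\label{norm}
u_t=\Delta u-\nabla\cdot(u\nabla S),\quad S=av_1-bv_2,\qquad\sigma_i\partial_tv_i=\Delta v_i+u-\beta_iv_i,
\end{equation}
and \eqref{cond} says that $b<a$ or $\kappa<\varepsilon$. The letter $C$ denotes positive constants that may change from line to line.

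Let $e^{t\Delta}$ be the heat semigroup on $\R^3$ or the Neumann heat semigroup on $\Omega$. For $t$ in a bounded interval, the Gaussian bounds for the kernel and its gradient give
\begin{equation}\label{heat}
\begin{gathered}
\|e^{t\Delta}f\|_\infty\le\|f\|_\infty,\qquad\|\nabla e^{t\Delta}f\|_\infty\le C\min\{t^{-1/2}\|f\|_\infty,\|f\|_{W^{1,\infty}}\},\\
\|e^{t\Delta}\nabla\cdot F\|_\infty\le Ct^{-1/2}\|F\|_\infty,
\end{gathered}
\end{equation}
where $e^{t\Delta}\nabla\cdot$ is defined by duality. We also use, for $0<t<T\le1$,
\begin{equation}\label{conv}
\int_0^t(t-t')^{-1/2}(T-t')^{-\theta}dt'\le\begin{cases}C(T-t)^{1/2-\theta},&\theta>\frac12,\\C,&\theta<\frac12.\end{cases}
\end{equation}

For $\sigma>0$ and a continuous function $U$ on $[0,\infty)$ of polynomial growth, let $c=c_\sigma[U]$ be the mean of $U$ for the weight $\rho^2e^{-\sigma\rho^2/4}d\rho$, and set
\begin{equation}\label{G}
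\begin{aligned}
\mathcal G_\sigma U(r)&=\frac1{r^2}\int_0^re^{\sigma(r^2-\rho^2)/4}\rho^2(c-U)\,d\rho\\
&=\frac1{r^2}\int_r^\infty e^{\sigma(r^2-\rho^2)/4}\rho^2(U-c)\,d\rho.
\end{aligned}
\end{equation}

\begin{lemma}\label{sig}
The radial equation $\Delta V-\frac\sigma2rV'=c-U$ in $\R^3$ has a solution of polynomial growth that is regular at $0$ if and only if $c=c_\sigma[U]$. In that case $V'=\mathcal G_\sigma U$. With an absolute constant $C$,
\begin{equation}\label{Gest}
|\mathcal G_\sigma U(r)|\le\frac C\sigma\min\Big\{\frac{\|U\|_\infty}r,\|U'\|_\infty\Big\}.
\end{equation}
If $U=O(r^{-2})$, then $\mathcal G_\sigma U=-\frac{2c}{\sigma r}+O(r^{-3})$ as $r\to\infty$.
\end{lemma}
\begin{proof}
The equation reads $(r^2e^{-\sigma r^2/4}V')'=r^2e^{-\sigma r^2/4}(c-U)$, which gives the first claims. For \eqref{Gest} we may take $\sigma=1$ by scaling. Then $|U(\rho)-c|$ is bounded both by $2\|U\|_\infty$ and by $C(1+\rho)\|U'\|_\infty$. Use the first formula in \eqref{G} for $r\le1$ and the second for $r\ge1$. The last claim follows from the second formula by an integration by parts.
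\end{proof}

A \emph{profile} is a function $U\in C^1([0,\infty))$ with $0<U\le C(1+r)^{-2}$ such that
\begin{equation}\label{prof}
U'=U\Big(\frac r2+aV_1'-bV_2'\Big)-\frac{M}{2r^2},\qquad M=\int_0^r\rho^2U\,d\rho,
\end{equation}
where $V_i'=\mathcal G_{\sigma_i}U$. We write $c_i=c_{\sigma_i}[U]>0$. Taking the divergence of \eqref{prof} gives
\[
U+\tfrac r2U'=\Delta U-\nabla\cdot\big(U\nabla(aV_1-bV_2)\big),\qquad\Delta V_i-\tfrac{\sigma_i}2rV_i'=c_i-U.
\]
By elliptic regularity, $U$ and $V_i$ are smooth radial functions on $\R^3$. Multiplying $U$ by a constant rescales $a$ and $b$ together, so the existence of a profile depends only on $b/a$, $\sigma_1$ and $\sigma_2$.

\section{Blow-up criterion}\label{s3}
\subsection{Local existence}
The following lemma is standard; see \cite{TW,JW20}.

\begin{lemma}\label{loc}
For nonnegative initial data in $W^{1,\infty}(\Omega)$, system \eqref{sys} with $\tau_1,\tau_2>0$ has a unique nonnegative classical solution on a maximal interval $[0,T_{max})$. If $T_{max}<\infty$, then $\|u(\cdot,t)\|_\infty$ is unbounded as $t\nearrow T_{max}$.
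\end{lemma}

By \eqref{heat} and Gronwall's inequality, mild solutions of \eqref{norm} with $u$, $v_i$ and $\nabla v_i$ bounded are unique. They therefore coincide with the classical solution.

\subsection{The linearized problem}
Let $U$ be a profile and $0<T\le1$. In this section we write $s=T-t$. The functions
\[
u^*=\frac1sU\Big(\frac{|x|}{\sqrt s}\Big),\qquad v_i^*=V_i\Big(\frac{|x|}{\sqrt s}\Big)-\frac{c_i}{\sigma_i}\ln s,\qquad S^*=av_1^*-bv_2^*
\]
solve \eqref{norm} in $\R^3\times[0,T)$ with $\beta_i=0$. By Lemma \ref{sig},
\begin{equation}\label{star}
u^*\le\frac C{|x|^2+s},\quad|\nabla v_i^*|\le\frac C{|x|+\sqrt s},\quad v_i^*=-\frac{c_i}{\sigma_i}\ln(|x|^2+s)+O(1).
\end{equation}
We fix the additive constants in $V_i$ so that $v_i^*>0$ for $|x|\le1$ and $s\le1$.

For a triple $\Psi=(\phi,\psi_1,\psi_2)$ and a vector field $G$, put
\begin{gather*}
\mathcal K\Psi=\phi\nabla S^*+u^*\nabla(a\psi_1-b\psi_2),\qquad[G]_\mu=\sup_{0<t<T}s^{\frac32-\mu}\|G\|_\infty,\\
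\|\Psi\|_\mu=\sup_{0<t<T}\Big(s^{1-\mu}\|\phi\|_\infty+s^{\frac12-\mu}\sum_i\|\nabla\psi_i\|_\infty\Big).
\end{gather*}
We consider the linear problem in $\R^3\times(0,T)$
\begin{equation}\label{lin}
\begin{gathered}
\phi_t=\Delta\phi-\nabla\cdot(\mathcal K\Psi+G),\qquad\sigma_i\partial_t\psi_i=\Delta\psi_i+\phi,\\
\Psi(x,0)=T^\mu(T^{-1}y_0,y_1,y_2)(x/\sqrt T).
\end{gathered}
\end{equation}

\begin{lemma}\label{linear}
There are $\mu\in(0,\frac14)$, $C>0$ and a finite-dimensional space $\mathcal Y$ of triples $y=(y_0,y_1,y_2)\in C_c^\infty(\R^3)^3$ with $\int y_0=0$, all independent of $T$, such that the following holds. To each $G$ with bounded support and $[G]_\mu<\infty$ one can assign, linearly, an element $y\in\mathcal Y$ for which the mild solution of \eqref{lin} satisfies
\[
|y|+\|\Psi\|_\mu+\sup_{0<t<T}\sum_i\|\psi_i\|_\infty\le C[G]_\mu.
\]
\end{lemma}
\begin{proof}
By scaling we may take $T=1$. Let $X$ be the closure, in the supremum norm, of the triples $(\phi,\nabla\psi_1,\nabla\psi_2)$ with $\phi,\psi_i\in C_c^\infty(\R^3)$. By \eqref{heat}, the equations in \eqref{lin} are well posed in $X$ on $[0,1)$. Put
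\[
\Psi_j=(4^{-j}\phi,\,2^{-j}\nabla\psi_1,\,2^{-j}\nabla\psi_2)(2^{-j}x,\,1-4^{-j}).
\]
Self-similarity gives $\Psi_{j+1}=\mathcal L\Psi_j+G_j$. Here $\mathcal L$ is a fixed bounded operator on $X$, and $G_j$ is linear in $G$ with $\|G_j\|_X\le C4^{-\mu j}[G]_\mu$.

Let $\mathcal L_0$ be the corresponding operator for $\mathcal K=0$. By \eqref{heat}, $\|\mathcal L_0^j\|\le C2^{-j}$. For $G=0$ and $t\le\frac34$, \eqref{star} gives $|\mathcal K\Psi|\le C(1+|x|)^{-1}\|\Psi_0\|_X$. By Duhamel's formula, $\mathcal L-\mathcal L_0$ thus maps bounded sets to sets of uniformly H\"older continuous functions that decay uniformly at infinity. So $\mathcal L-\mathcal L_0$ is compact, and the spectrum of $\mathcal L$ in $\{|z|>\frac12\}$ consists of isolated eigenvalues of finite multiplicity.

Choose $\mu\in(0,\frac14)$ so that the circle $|z|=4^{-\mu}$ misses the spectrum. Let $\mathcal P$ be the finite-rank spectral projection for the exterior of this circle. Test functions with $\int y_0=0$ give a dense subspace of $X$. Hence we can choose $\mathcal Y$ so that $\mathcal P$ maps it isomorphically onto $\Ran\mathcal P$. Define $y$ by
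\[
\mathcal P\Psi_0=-\sum_{j\ge0}\mathcal L^{-j-1}\mathcal PG_j,
\]
with the inverse taken on $\Ran\mathcal P$. Summing geometric series in $\Ran\mathcal P$ and $\ker\mathcal P$ gives $\|\Psi_j\|_X\le C4^{-\mu j}[G]_\mu$. Well-posedness on each time step gives the bound for $\|\Psi\|_\mu$. The bound for $\psi_i$ follows since $s^{\mu-1}$ is integrable.
\end{proof}

\subsection{From a profile to blow-up}
\begin{lemma}\label{crit}
If a profile exists, then the conclusion of Theorem \ref{main} holds.
\end{lemma}
\begin{proof}
\emph{Step 1: the ansatz.} Let $x_0=0$, and let $\bar v_1,\bar v_2$ correspond to $\bar v,\bar w$. Fix a small $r_0<1$ with $\bar B_{r_0}\subset\Omega$. Take $\zeta\in C_c^\infty(B_{r_0})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{r_0/2}$ and $|\nabla\zeta|\le C/r_0$. Define $\lambda_0$ by
\[
\int_\Omega\zeta u^*(\cdot,0)+\lambda_0\int_\Omega\bar u=\int_\Omega\bar u.
\]
By \eqref{star}, $\lambda_0=1-O(r_0)$ uniformly in $T$. In Steps 1 and 2, constants may depend on $r_0$ but not on $T$.

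Let $\hat\Psi=(\hat u,\hat v_1,\hat v_2)$ be a triple on $\bar\Omega\times(0,T)$, with $\hat u,\hat v_i,\nabla\hat v_i$ continuous, in the closed unit ball of the norm $\|\hat\Psi\|_\mu+\sum_i\sup_ts^\mu\|\hat v_i\|_\infty$. Put $G=\zeta\mathcal K\hat\Psi$. Then $[G]_\mu\le C$ by \eqref{star}. Let $\Psi$ be given by Lemma \ref{linear}, and set
\begin{gather*}
\tilde u=u^*+\phi,\qquad\tilde v_i=v_i^*+\psi_i,\qquad\tilde F=u^*\nabla S^*+\mathcal K\Psi+G,\\
u=\zeta\tilde u+\hat u,\qquad v_i=\zeta\tilde v_i+\hat v_i,\qquad S=av_1-bv_2.
\end{gather*}
We have $\tilde u_t=\Delta\tilde u-\nabla\cdot\tilde F$ and $\sigma_i\partial_t\tilde v_i=\Delta\tilde v_i+\tilde u$. Define $\hat\Psi^+$ as the mild solution of the Neumann problem
\[
\hat u^+_t=\Delta\hat u^+-\nabla\cdot F-f,\qquad\sigma_i\partial_t\hat v_i^+=\Delta\hat v_i^++\hat u^++f_i,
\]
with initial value $(\lambda_0\bar u,\bar v_1,\bar v_2)$, where
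\begin{gather*}
F=u\nabla S-\zeta\tilde F-2\tilde u\nabla\zeta,\qquad f=\tilde u\Delta\zeta+\tilde F\cdot\nabla\zeta,\\
f_i=2\nabla\zeta\cdot\nabla\tilde v_i+\tilde v_i\Delta\zeta-\beta_iv_i.
\end{gather*}
If $\hat\Psi^+=\hat\Psi$, then $(u,v_1,v_2)$ is a mild solution of \eqref{norm}.

\emph{Step 2: contraction.} In $B_{r_0/2}$ the choice of $G$ cancels the linear terms:
\[
F=(\phi+\hat u)\nabla\big(a(\psi_1+\hat v_1)-b(\psi_2+\hat v_2)\big).
\]
Outside $B_{r_0/2}$ the functions $u^*$, $v_i^*$ and $\nabla v_i^*$ are bounded. There $u$, $\tilde u$ and $\tilde F$ are $O(s^{\mu-1})$, and $\nabla S=O(s^{\mu-1/2})$. Also $|v_i|\le Cs^{-\mu}$ everywhere. Therefore
\[
|F|\le Cs^{2\mu-\frac32},\qquad|f|\le Cs^{\mu-1},\qquad|f_i|\le Cs^{2\mu-1}.
\]
Since $\mu<\frac14$, \eqref{heat} and \eqref{conv} yield, in this order,
\[
|\hat u^+|\le Cs^{2\mu-1},\qquad|\nabla\hat v_i^+|\le Cs^{2\mu-\frac12},\qquad|\hat v_i^+|\le C.
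\]
So $\hat\Psi^+$ has norm at most $CT^\mu$. All terms are at most quadratic in $\hat\Psi$, so the same estimates show that $\hat\Psi\mapsto\hat\Psi^+$ has Lipschitz constant at most $CT^\mu$. For small $T$ there is a fixed point.

\emph{Step 3: the initial data.} The functions $\phi(\cdot,0)$ and $\psi_i(\cdot,0)$ are smooth and supported in $\{|x|\le C\sqrt T\}$. They satisfy
\[
|\phi(\cdot,0)|\le CT^\mu u^*(\cdot,0),\qquad|\psi_i(\cdot,0)|+\sqrt T|\nabla\psi_i(\cdot,0)|\le CT^\mu,
\]
and $\int\phi(\cdot,0)=0$. For small $T$ the initial data are thus smooth and positive, and $\int_\Omega u_0=\int_\Omega\bar u$. By \eqref{star}, with $C$ independent of $r_0$ and $T$,
\[
\|\zeta u^*(\cdot,0)\|_{L^p}\le Cr_0^{\frac3p-2},\qquad\|\zeta v_i^*(\cdot,0)\|_{W^{1,q}}\le Cr_0^{\frac3q-1}(1+|\ln r_0|).
\]
Choosing first $r_0$ and then $T$ small gives the required closeness. Since $|u-u^*|\le Cs^{\mu-1}$ in $\Omega$, we obtain \eqref{asym}. Hence $T_{max}=T$ by Lemma \ref{loc}.

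\emph{Step 4: the blow-up set.} Outside any ball centred at $0$ we have $|\nabla S|\le Cs^{\mu-1/2}$ and $u\le Cs^{-\theta}$ with $\theta=1-\mu$. Let $\zeta_1$ be a cutoff that vanishes near $0$ and equals $1$ outside a small ball. Then $\zeta_1u$ solves the Neumann heat equation with a flux and a source of size $O(s^{\mu-\theta-1/2})$. By \eqref{heat} and \eqref{conv}, $\zeta_1u=O(s^{\mu-\theta})$ if $\theta>\mu$, and $\zeta_1u$ is bounded if $\theta<\mu$. If $\theta=\mu$ we first increase $\theta$ slightly. After finitely many such steps, $u$ is bounded outside every ball centred at $0$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}
It remains to construct profiles. The space variable no longer appears, and $x$ now denotes the square of the radius.

\subsection{Dominant attraction}\label{s41}
Let $0\le b<a$, normalized so that $a-b=1$. The value $b=0$ is allowed because we need it in Section \ref{s42}. We treat $c_1,c_2$ as unknowns and put
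\[
Z=\big(r^2U-2,\ M/r-2,\ -rV_1'-2,\ -rV_2'-2,\ c_1-\sigma_1,\ c_2-\sigma_2\big).
\]
Equation \eqref{prof} and the equations for $V_i$ become
\begin{equation}\label{Z}
rZ'=(A+r^2B)Z+\mathcal N(Z),
\end{equation}
where $\mathcal N(Z)=-Z_1(aZ_3-bZ_4)e_1$ and
\begin{align*}
AZ&=\big(-2(aZ_3-bZ_4),\ Z_1-Z_2,\ Z_1-Z_3,\ Z_1-Z_4,\ 0,\ 0\big),\\
BZ&=\big(\tfrac12(Z_1-Z_2),\ 0,\ \tfrac{\sigma_1}2Z_3-Z_5,\ \tfrac{\sigma_2}2Z_4-Z_6,\ 0,\ 0\big).
\end{align*}
The solution $Z=0$ is the singular steady state $U=2/r^2$.

Both matrices are diagonalizable. The eigenvalues of $A$ are $\lambda,\bar\lambda,-1,-1,0,0$, where $\lambda=\frac12(-1+i\sqrt7)$, and $\ker A=\operatorname{span}(e_5,e_6)$. The matrix $B$ has positive eigenvalues on $\Ran B=\operatorname{span}(e_1,e_3,e_4)$. Its kernel has dimension three, with coordinates $Z_2,Z_5,Z_6$. Let $\Pi$ be the projection onto $\ker B$ along $\Ran B$. On $\ker B$ we have $Z_1=Z_2$, and $\ker A\cap\ker B=\{0\}$. Hence
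\begin{equation}\label{AB}
A(\ker B)=\Ran B.
\end{equation}
No two eigenvalues of $A$ differ by a nonzero even integer. So the linear system
\begin{equation}\label{Zlin}
rZ'=(A+r^2B)Z
\end{equation}
has a fundamental matrix $\Phi(r^2)r^A$, with $\Phi$ entire and invertible and $\Phi(0)=I$.

For later use we allow a given drift $-Q(r)$ to be added inside the bracket in \eqref{prof}. Here $Q$ is continuous and $\|Q\|:=\sup(1+r)|Q|\le1$. This adds $-rQ(2+Z_1)e_1$ to $\mathcal N$. Unless stated otherwise, $Q=0$.

\begin{lemma}\label{ext}
There is $R\ge1$ such that, for $\mathbf p\in\ker B$ with $|\mathbf p|\le\frac12$ and $\|Q\|\le1$, equation \eqref{Z} has a solution $Z^{out}$ on $[R,\infty)$ with $|Z^{out}|\le1$ and $Z^{out}=\mathbf p+O(r^{-2})$. It depends continuously on $(\mathbf p,\sigma_1,Q)$, where $Q$ carries the locally uniform topology. For $Q=0$,
\[
Z^{out}=\Lambda\mathbf p+O(|\mathbf p|^2),
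\]
where $\Lambda\mathbf p=\mathbf p+O(|\mathbf p|r^{-2})$ solves \eqref{Zlin} and is linear in $\mathbf p$.
\end{lemma}
\begin{proof}
Write $Z_+=(I-\Pi)Z$. By \eqref{AB} and $\mathcal N\in\Ran B$, it suffices to solve
\begin{align*}
\Pi Z(r)&=\mathbf p-\int_r^\infty\Pi AZ_+\frac{d\rho}\rho,\\
Z_+(r)&=-\int_r^\infty e^{(r^2-\rho^2)B/2}\big[(I-\Pi)AZ+\mathcal N(Z)\big]\frac{d\rho}\rho.
\end{align*}
The second integral gains a factor $Cr^{-2}$. On the unit ball of the norm $\sup_{r\ge R}(|\Pi Z|+r|Z_+|)$, the right-hand side is therefore a contraction with constant $C/R$, and it preserves the ball if $R$ is large. A change of $Q$ on $[R',\infty)$ changes the right-hand side by at most $C/R'$. In the coordinates $(Z_2,Z_5,Z_6,Z_+)$ the equations are continuous in $\sigma_1$. This gives the continuity. Dropping $\mathcal N$ defines $\Lambda$, and $\mathcal N$ is quadratic for $Q=0$.
\end{proof}

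Let $V_*$ be the radial solution of $\Delta V_*=-e^{V_*}$ with $V_*(0)=0$. The functions $z=r^2e^{V_*}$ and $g=-rV_*'$ satisfy $rz'=z(2-g)$ and $rg'=z-g$. The derivative of $z-2\ln z+\frac12(g-2)^2$ with respect to $\ln r$ is $-(g-2)^2$. So $(z,g)$ tends to the focus $(2,2)$, whose exponents are $\lambda,\bar\lambda$. Hence $Z_*=(z-2,g-2,g-2,g-2,0,0)$ solves $rZ_*'=AZ_*+\mathcal N(Z_*)$, and
\[
Z_*(r)=\re(r^\lambda\mathbf e)+O(r^{-1})\quad\text{as }r\to\infty,\qquad A\mathbf e=\lambda\mathbf e,\quad\mathbf e\ne0.
\]
For $\vartheta\in\R$, $k\in\ker A$ and $j\in\mathbb N$, put
\[
\ell=e^{-2(2\pi j+\vartheta)/\sqrt7},\qquad\Sigma_\vartheta(r)=\Phi(r^2)\re(e^{i\vartheta}r^\lambda\mathbf e).
\]
Let $Z^{in}$ be the solution that is regular at $r=0$, with $U(0)=\ell^{-2}$ and $(c_1,c_2)=(\sigma_1,\sigma_2)+\sqrt\ell\,(k_5,k_6)$. By the first formula in \eqref{G}, taken with these constants $c_i$, it solves a Volterra equation. So it exists locally and depends continuously on all data.

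\begin{lemma}\label{int}
Let $(\vartheta,k)$ range over a compact set. For large $j$, $Z^{in}$ exists on $(0,R]$ with $U>0$, and uniformly
\[
\ell^{-1/2}Z^{in}(R)\to\Sigma_\vartheta(R)+\Phi(R^2)k\qquad\text{as }j\to\infty.
\]
\end{lemma}
\begin{proof}
Let $E(r)=Z^{in}(r)-Z_*(r/\ell)-\sqrt\ell\,k$. In the variable $r/\ell$, the problem for $\ell^2U$ is an $O(\ell^2)$ perturbation of the stationary one. Hence $U>0$ on $[0,\ell]$ and $E(\ell)=O(\ell^2)$. Moreover
\[
rE'=AE+\mathcal N(Z^{in})-\mathcal N(Z_*(r/\ell))+r^2BZ^{in}.
\]
All terms lie in $\{Z_5=Z_6=0\}$, where $|t^A|\le Ct^{-1/2}$ for $t\ge1$. So $Y(r)=(r/\ell)^{1/2}|E(r)|$ satisfies, for $\ell\le r\le R$,
\[
Y(r)\le C\ell^2+C\int_\ell^r\Big[\big((\ell/\rho)^{1/2}+|E|+\rho^2\big)Y+\rho^2\Big]\frac{d\rho}\rho.
\]
As long as $\int_\ell^r|E|\,d\rho/\rho\le1$, Gronwall's inequality gives $Y\le Cr^2$, that is,
\[
|E(r)|\le C\sqrt\ell\,r^{3/2}.
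\]
For small $\ell$ this keeps the integral below $1$, so the estimate holds up to $R$. It also gives $U>0$, since $z$ has a positive lower bound on $[1,\infty)$.

Consequently $\ell^{-1/2}Z^{in}$ is bounded on compact subsets of $(0,R]$. Each of its limits solves \eqref{Zlin} and equals $\re(e^{i\vartheta}r^\lambda\mathbf e)+k+O(r^{3/2})$. It differs from $\Sigma_\vartheta+\Phi(r^2)k$ by a solution of \eqref{Zlin} that tends to $0$ as $r\to0$. Such a solution vanishes, because $r^{-A}$ is bounded for $r\le1$.
\end{proof}

Let $\mathcal E$ be the six-dimensional space of real solutions of \eqref{Zlin}, and define
\[
\mathcal S=\Lambda(\ker B),\qquad\mathcal E_0=\Phi(r^2)\ker A,\qquad\mathcal E_1=\mathcal E_0\oplus\operatorname{span}\{\Sigma_\vartheta:\vartheta\in\R\}.
\]
These subspaces have dimensions $3$, $2$ and $4$.

\begin{lemma}\label{trans}
For all $\sigma_1,\sigma_2>0$ and $b\ge0$, we have $\mathcal S\cap\mathcal E_0=\{0\}$ and $\mathcal S+\mathcal E_1=\mathcal E$.
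\end{lemma}
\begin{proof}
In the variable $x=r^2$, system \eqref{Zlin} reads $2xZ_x=(A+xB)Z$.

Let $Z\in\mathcal S\cap\mathcal E_0$. Then $Z$ is entire in $x$ and bounded on the positive axis. Use a Hermitian norm for which $B$ is self-adjoint and nonnegative. Along a ray $x=te^{i\varphi}$ we have
\[
\frac d{dt}|Z|\le C\big(t^{-1}+\max\{\cos\varphi,0\}\big)|Z|.
\]
So $Z$ has exponential type and grows polynomially in the closed left half-plane. The Phragm\'en-Lindel\"of principle gives polynomial growth in the two remaining quadrants. Hence $Z$ is a polynomial, and thus a constant. This constant lies in $\ker A\cap\ker B=\{0\}$.

Next, consider a linear functional on $\mathcal E$ that vanishes on $\mathcal S+\mathcal E_1$. It has the form $Z\mapsto P\cdot Z$, where $P=\Phi(x)^{-T}x^{-A^T/2}P_0$ solves
\begin{equation}\label{adj}
2xP_x=-(A^T+xB^T)P.
\end{equation}
Vanishing on $\mathcal E_1$ means that $A^TP_0=-P_0$. So $P=\sqrt x\,F(x)$ with $F$ entire. Vanishing on $\mathcal S$ gives $|\Pi^TP|\le C|P|/x$ for large $x$. In a scalar product for which $B^T$ is symmetric, \eqref{adj} then gives $(|P|^2)_x\le-|P|^2/C$ for large $x$. Thus $P$ and its derivatives decay exponentially as $x\to+\infty$.

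Put $I_0=\int_0^\infty P\,dx/x$ and $I_1=\int_0^\infty P\,dx$. Dividing \eqref{adj} by $x$ and integrating gives $A^TI_0+B^TI_1=0$. Hence $I_0$ is orthogonal to $A(\ker B)$, and \eqref{AB} yields $B^TI_0=0$. For $x\notin[0,\infty)$ define
\[
H(x)=\int_0^\infty P(t)\Big(\frac1{t-x}-\frac1t\Big)dt=x\int_0^\infty\frac{F(t)}{\sqrt t\,(t-x)}\,dt.
\]
An integration by parts gives $xH_x=\int_0^\infty\frac{tP'(t)}{t-x}dt$. Therefore
\[
2xH_x=-(A^T+xB^T)H-(A^TI_0+B^TI_1)-xB^TI_0,
\]
so $H$ solves \eqref{adj}. As $x\nearrow0$ we have $H(x)=-\pi\sqrt{-x}\,F(0)+o(|x|^{1/2})$. Thus $H+\pi\sqrt{-x}\,F$ solves \eqref{adj} on the negative axis and is $o(|x|^{1/2})$. It vanishes, since $|t^{A^T/2}|\le Ct^{-1/2}$ for $0<t\le1$.

By analytic continuation, with $x=\zeta^2$ and $\operatorname{Im}\zeta>0$, this identity becomes
\[
F(\zeta^2)=\frac1{\pi i}\int_\R\frac{F(\rho^2)}{\rho-\zeta}\,d\rho.
\]
The Cauchy integral of a Schwartz function is bounded in the upper half-plane. So $F$ is a bounded entire function that tends to $0$ at $+\infty$. Hence $F=0$, and the functional is zero.
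\end{proof}

\begin{lemma}\label{PA}
If $0\le b<a$, a profile exists for all $\sigma_1,\sigma_2>0$.
\end{lemma}
\begin{proof}
For $\Theta=(\vartheta,k,\mathbf p)$ define maps with values in $\R^6$ by
\begin{align*}
\mathcal F_j(\Theta)&=\ell^{-1/2}\big[Z^{in}(R)-Z^{out}(R;\sqrt\ell\,\mathbf p)\big],\\
\mathcal F(\Theta)&=\Sigma_\vartheta(R)+\Phi(R^2)k-(\Lambda\mathbf p)(R).
\end{align*}
By Lemmas \ref{ext} and \ref{int}, $\mathcal F_j\to\mathcal F$ locally uniformly. By Lemma \ref{trans}, $\mathcal S\oplus\mathcal E_0$ is the kernel of a functional that does not vanish on all $\Sigma_\vartheta$. Its value on $\Sigma_\vartheta$ is therefore a nonzero multiple of $\sin(\vartheta-\vartheta_0)$ for some $\vartheta_0$. Hence $\mathcal F$ has a zero $\Theta_0$ with invertible derivative $J$.

There are thus a closed ball $\mathbb B$ around $\Theta_0$ and an index $j$ such that
\begin{equation}\label{Br}
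\Theta\mapsto\Theta-J^{-1}\mathcal F_j(\Theta)\quad\text{maps $\mathbb B$ into its interior.}
\end{equation}
Brouwer's theorem gives a zero of $\mathcal F_j$. For this zero, $Z^{in}$ and $Z^{out}$ join to a solution on $(0,\infty)$. Since $|Z^{out}|\le1$, we have $0<U\le C(1+r)^{-2}$ and $V_i'=O(1/r)$. By Lemma \ref{sig}, $U$ is a profile.
\end{proof}

\subsection{A slow repellent}\label{s42}
\begin{lemma}\label{PB}
For every compact interval $\mathcal I\subset(0,\infty)$ there is $\varepsilon_1>0$ such that a profile exists whenever $\sigma_1\in\mathcal I$ and $\kappa\le\varepsilon_1$.
\end{lemma}
\begin{proof}
Let $a=1$. By compactness it suffices to treat $\sigma_1$ near a given $\bar\sigma$. Apply Section \ref{s41} with the parameters $(1,0,\bar\sigma,1)$ in place of $(a,b,\sigma_1,\sigma_2)$, and fix $\mathbb B$ and $j$ as in \eqref{Br}.

Now vary $\sigma_1$ and add the drift $Q$. By continuous dependence there is $\eta_0>0$ such that the following holds for $|\sigma_1-\bar\sigma|\le\eta_0$ and $\|Q\|\le\eta_0$. The perturbed map $\Theta-J^{-1}\mathcal F_j(\Theta,Q)$ still sends $\mathbb B$ into itself, and the inner and outer densities $U^{in}$, $U^{out}$ are positive. Put
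\[
\tilde U=U^{in}\ \text{ on }[0,R],\qquad\tilde U=\frac{U^{in}(R)}{U^{out}(R)}\,U^{out}\ \text{ on }[R,\infty).
\]
By \eqref{prof} and Lemma \ref{ext}, $\|\tilde U\|_{W^{1,\infty}}\le C$ uniformly. With the actual values of $b$ and $\sigma_2$, \eqref{Gest} gives
\[
\|b\,\mathcal G_{\sigma_2}\tilde U\|\le Cb/\sigma_2=C\kappa/\sigma_1.
\]
For small $\kappa$, the map
\[
(\Theta,Q)\mapsto\big(\Theta-J^{-1}\mathcal F_j(\Theta,Q),\ b\,\mathcal G_{\sigma_2}\tilde U\big)
\]
therefore sends $\mathbb B\times\{\|Q\|\le\eta_0\}$ into itself. It is continuous for the locally uniform topology on $Q$. By \eqref{G} its image is equicontinuous, hence precompact. The Schauder-Tychonoff theorem gives a fixed point. There the two pieces match and $Q=b\,\mathcal G_{\sigma_2}\tilde U$, so $\tilde U$ is a profile.
\end{proof}

\subsection{A fast attractant}
Lemma \ref{PB} gives no uniformity as $\sigma_1\to0$, so this limit needs a different construction. Let $a=1\le b$ and $\kappa\le1$, and put
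\[
d=\sigma_1,\qquad\varsigma=\sigma_2/\sigma_1=b/\kappa\ge1.
\]
From now on $U$ is regarded as a function of $x=\sigma_1r^2$. For a real parameter $c$ define
\begin{align*}
m(x)&=\frac12\int_0^1U(tx)\sqrt t\,dt,\\
h(x)&=\frac12+\frac12\int_0^1e^{(1-t)x/4}(c-U(tx))\sqrt t\,dt,\\
\omega(x)&=\frac b2\int_0^1e^{\varsigma(1-t)x/4}(c_2-U(tx))\sqrt t\,dt,\\
I(c,U)&=\int_0^\infty e^{-x/4}(c-U)\sqrt x\,dx,
\end{align*}
where $c_2$ is the mean of $U$ for the weight $e^{-\varsigma x/4}\sqrt x\,dx$. By \eqref{G}, equation \eqref{prof} is equivalent to
\begin{equation}\label{eqx}
2d\,U'=U(h-\omega)-\frac m2,\qquad I(c,U)=0.
\end{equation}
The functions $m$ and $h$ satisfy
\begin{equation}\label{mh}
2xm'=U-3m,\qquad2xh'=c-U+\Big(3-\frac x2\Big)\Big(\frac12-h\Big).
\end{equation}
For bounded $U$ we also have
\begin{equation}\label{hI}
h=\frac12+\frac12I(c,U)\,x^{-3/2}e^{x/4}+O\Big(\frac{|c|+\|U\|_\infty}x\Big)\qquad(x\ge1).
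\end{equation}

We first study the limit $d=0$, $\omega=0$, which is \eqref{mh} with $U=m/(2h)$. Put
\[
\mathcal A=\{h>\tfrac12,\ m<c\},\qquad\mathcal B=\{h<\tfrac16,\ U>c+\tfrac32\}.
\]

\begin{lemma}\label{tay}
For $c\in(\frac13,\frac23)$, the limit system has a unique solution that is analytic at $x=0$ with $U(0)=1+c$ and $h(0)=\frac16$. It is continuous in $c$, with a locally uniform radius of convergence. There are $c_-<c_+$ in $(\frac13,\frac23)$ such that the solution for $c_-$ reaches $\mathcal A$ without meeting $\mathcal B$, and the solution for $c_+$ reaches $\mathcal B$, both at some $x<12$.
\end{lemma}
\begin{proof}
Write $U=\sum u_kx^k$ and $h=\frac12+\sum g_kx^k$, and put $N=3+3c\in(4,5)$. Then $u_0=N/3$ and $g_0=-1/3$. For $k\ge1$ the equations say
\begin{equation}\label{rec}
\begin{aligned}
(3+2k)g_k&=\tfrac12g_{k-1}-u_k,\\
\frac{N-k}3u_k&=f_k:=\frac N6g_{k-1}+(3+2k)\sum_{j=1}^{k-1}u_jg_{k-j}.
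\end{aligned}
\end{equation}
As long as $|N-k|$ is bounded below, this gives
\begin{equation}\label{maj}
|u_k|+|g_k|\le C\Big(|g_{k-1}|+\sum_{j=1}^{k-1}|u_j||g_{k-j}|\Big).
\end{equation}
Comparison with the analytic solution of $Y=Cx(1+Y)+CY^2$, $Y(0)=0$, proves the first assertions.

From \eqref{rec}, $u_1=-\frac N{6(N-1)}$ and $g_1=\frac1{30(N-1)}$. For $k\ge2$, therefore,
\[
f_k=\frac N6\Big(1-\frac{3+2k}{N-1}\Big)g_{k-1}+(3+2k)\sum_{j=2}^{k-1}u_jg_{k-j}.
\]
The bracket is negative. By induction, $u_k<0<g_k$ for $1\le k<N$. In particular $f_4<0$ at $N=4$, and $f_5<0$ at $N=5$. Hence
\[
u_4\to-\infty\ \text{ as }N\searrow4,\qquad u_5\to+\infty\ \text{ as }N\nearrow5.
\]

Consider either limit $N\to n\in\{4,5\}$, and replace $x$ by $\ell x$ with $\ell=|u_n|^{-1/n}\to0$. The rescaled coefficients of order $1\le k<n$ tend to $0$. The rescaled $g_n$ tends to $\frac1{11}$ if $n=4$ and to $-\frac1{13}$ if $n=5$. For $k>n$ the rescaled coefficients obey \eqref{maj} with a uniform constant. Along a subsequence the rescaled solutions thus converge near $0$ to an analytic solution of
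\[
2xm'=m\Big(\frac1{2h}-3\Big),\qquad2xh'=c+\frac32-3h-\frac m{2h}.
\]
Adding these equations shows that $m+h\equiv\frac12+\frac c3$.

For $n=4$ we have $h>\frac16$ for small $x>0$. Then $m$ decreases to $0$ and $h$ increases to $\frac12+\frac c3$. So the limit solution enters $\mathcal A$, with $U\le1+c$ along the way. For $n=5$ we have $h<\frac16$ for small $x>0$. Then $m$ increases and $h$ decreases to $0$, so the limit solution enters $\mathcal B$. By continuous dependence the same happens for suitable $N$ close to $n$, at a point $x=O(\ell)$.
\end{proof}

Choose $x_1\in(0,1)$ so that, for all $c\in[c_-,c_+]$, these solutions are holomorphic near the closed triangle $K_0$ with vertices $x_1$ and $-x_1\pm ix_1$, and satisfy there
\[
|h-\tfrac16|\le\tfrac1{100},\qquad|m-\tfrac{1+c}3|\le\tfrac1{100}.
\]
Put $K=K_0\cup[0,\infty)$ and $h_0=\frac1{40}(x_1/12)^{3/2}$. On $[x_1,\infty)$ we truncate:
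\[
\tilde h=\max\{h,h_0\},\qquad\tilde m=\min\{\max\{m,0\},1\}.
\]
On $K_0$ we set $\tilde h=h$ and $\tilde m=m$. Continue the solution of Lemma \ref{tay} to $[x_1,\infty)$ by solving \eqref{mh} with $U=\tilde m/(2\tilde h)$. This gives a bounded function $U_c$ on $K$ that depends continuously on $c$, locally uniformly in $x$.

\begin{lemma}\label{sign}
We have $I(c_-,U_{c_-})>0>I(c_+,U_{c_+})$. If $I(c,U_c)=0$, then $0<m\le\frac{13}{18}$ and $h\ge2h_0$ on $[x_1,\infty)$.
\end{lemma}
\begin{proof}
In $\mathcal A$ we have $U<m<c$. So $m$ decreases and $x^{3/2}e^{-x/4}(h-\frac12)$ increases. A solution that enters $\mathcal A$ therefore stays there, and $I>0$ by \eqref{hI}.

In $\mathcal B$, \eqref{mh} shows that $h'<0$ whenever $h\ge0$, and that $m'>0$ whenever $m\le1$. So $\tilde h$ does not increase, and $\tilde m$ and $U$ do not decrease. The solution stays in $\mathcal B$, and $I<0$ by \eqref{hI}. If $x\ge12$ and $h<\frac14$, then $2xh'\le\frac23-\frac34<0$, and again $I<0$.

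Suppose the solution has not yet met $\mathcal B$. Where $h<\frac16$ we have $\tilde m=2\tilde hU\le\frac13(c+\frac32)$, and where $h\ge\frac16$ we have $m'\le0$. Hence $m\le\frac{13}{18}$ and $U<3$. Since $x^{3/2}m$ increases and $m(x_1)>\frac13$, we get $\tilde h\ge m/6\ge2h_0$ on $[x_1,12]$. So the truncation is inactive for $x\le12$ until $\mathcal B$ is met. The first claim now follows from Lemma \ref{tay}. If $I=0$, the solution never meets $\mathcal B$ and has $h\ge\frac14$ for $x\ge12$, which gives the second claim.
\end{proof}

\begin{lemma}\label{PC}
There is an absolute constant $\varepsilon_0>0$ such that a profile exists whenever $b\ge a$, $\sigma_1\le\varepsilon_0$ and $\kappa\le\varepsilon_0$.
\end{lemma}
\begin{proof}
Let $X$ be the real Banach space of continuous functions on $K$ that are holomorphic inside $K_0$, satisfy $U(\bar x)=\overline{U(x)}$, and have finite norm $\|U\|_X=\sup_K|U|/(1+|x|)$. Since $K$ is star-shaped, $m$, $h$ and $\omega$ are defined on $K$ for $U\in X$. The functional $I$ is continuous on $\R\times X$. Put
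\[
\mathcal O=\{(c,U):c\in[c_-,c_+],\ \|U-U_c\|_X\le\eta_1\}.
\]
We take $\eta_1$ so small that on $\mathcal O$ we have $|h-\frac16|\le\frac1{50}$ and $|m-\frac{1+c}3|\le\frac1{50}$ in $K_0$, and that $I$ has the signs of Lemma \ref{sign} on the slices $c=c_\pm$.

\emph{Step 1: the limit map.} Let $\mathcal T_0(c,U)=\tilde m/(2\tilde h)$. These functions are uniformly bounded. They are uniformly Lipschitz on bounded subsets of $K$, by \eqref{mh} away from $0$ and by Cauchy's estimate near $0$. So $\mathcal T_0:\mathcal O\to X$ is continuous and compact, and $\mathcal T_0(c,U_c)=U_c$.

We claim that $U\mapsto U-\mathcal T_0(c,U)$ is injective on each slice if $\eta_1$ is small. Its value at $x=0$ is $u_0-u_0/(3+2c-2u_0)$. This has nonzero derivative at $u_0=1+c$, so it determines $u_0$. For $k\ge1$, its $k$th Taylor coefficient is
\[
\Big(1-\frac{\varrho}{3+2k}\Big)u_k+\text{terms depending on }u_0,\dots,u_{k-1},\qquad\varrho=\frac1{2h(0)}+\frac{m(0)}{2h(0)^2}.
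\]
At $U=U_c$ we have $\varrho=9+6c\in(11,13)$. For small $\eta_1$, $\varrho$ stays in this interval and is not an odd integer. So two functions with the same image agree on $K_0$. They then agree on $[x_1,\infty)$ by Gronwall's inequality, since $\mathcal T_0$ is a locally Lipschitz Volterra operator there.

An injective compact perturbation of the identity has Leray-Schauder degree $\pm1$ at points of its image (see \cite{Dei}). Hence $U-\mathcal T_0(c,U)$ has degree $\pm1$ at $0$ on each slice. By compactness, it is bounded away from $0$ on the set $\|U-U_c\|_X=\eta_1$.

\emph{Step 2: the repellent.} For $x\in K_0$, let $\Gamma_x$ be the segment from $x$ to $x_1$ followed by $[x_1,\infty)$. For $x\ge x_1$, let $\Gamma_x=[x,\infty)$. The direction of $\Gamma_x$ always has slope at most $\frac12$ in absolute value. By the definition of $c_2$ and Cauchy's theorem, for $x\in K\setminus(-\infty,0]$,
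\[
\omega(x)=\frac b2\,x^{-3/2}\int_{\Gamma_x}e^{\varsigma(x-t)/4}\,t^{1/2}(U(t)-c_2)\,dt.
\]
Since $\varsigma\ge1$, we have $|c_2|\le C\|U\|_X$. On $\partial K_0\cup[x_1,\infty)$, where $|x|$ is bounded below, the formula gives $|\omega|\le C(b/\varsigma)\|U\|_X$. By the maximum modulus principle in $K_0$,
\begin{equation}\label{om}
\sup_K|\omega|\le C\kappa\|U\|_X,
\end{equation}
with $C$ independent of $b$ and $\varsigma$.

\emph{Step 3: the full map.} For $(c,U)\in\mathcal O$ define
\[
\mathcal T(c,U)(x)=\frac1{4d}\int_{\Gamma_x}\exp\Big(-\frac1{2d}\int_x^t(\tilde h-\omega)\Big)\tilde m(t)\,dt.
\]
For small $\kappa$, \eqref{om} gives $\re\big((\tilde h-\omega)\,dt\big)\ge\frac{h_0}2|dt|$ along $\Gamma_x$. So $W=\mathcal T(c,U)$ is bounded independently of the parameters. It belongs to $X$ and solves
\[
2d\,W'=W(\tilde h-\omega)-\tilde m/2.
\]
For fixed $d>0$, the map $\mathcal T$ is therefore continuous and compact.

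With $W_0=\mathcal T_0(c,U)$ we have
\[
2d\,(W-W_0)'=(W-W_0)(\tilde h-\omega)-W_0\,\omega-2d\,W_0'.
\]
For any $R'>2$, we integrate this backward from $R'+1$ along $\Gamma_x$ and find
\[
|W-W_0|\le Ce^{-h_0/(4d)}+C(R')(\kappa+d)\qquad\text{on }K\cap\{|x|\le R'\}.
\]
As $W$ and $W_0$ are bounded, $\sup_{\mathcal O}\|\mathcal T-\mathcal T_0\|_X\to0$ as $d,\kappa\to0$, uniformly in $b\ge1$.

For small $d$ and $\kappa$, the map $U-\mathcal T(c,U)$ thus has no zero with $\|U-U_c\|_X=\eta_1$, and it has degree $\pm1$ on each slice. By the Leray-Schauder continuation theorem, a connected set of fixed points joins the slices $c=c_-$ and $c=c_+$. On this set $I$ changes sign. Hence there is $(c,U)\in\mathcal O$ with
\[
U=\mathcal T(c,U),\qquad I(c,U)=0.
\]
On $[0,\infty)$ the formula for $\mathcal T$ shows first that $U\ge0$. Then $m>0$, and so $U>0$. The same formula gives
\begin{equation}\label{avg}
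U(x)\le\sup_{t\ge x}\frac{\tilde m(t)}{2(\tilde h-\omega)(t)}.
\end{equation}

\emph{Step 4: removing the truncation.} Take any sequence of parameters with $d,\kappa\to0$. By compactness and injectivity, a subsequence of these fixed points converges in $\R\times X$ to some $(c,U_c)$ with $I(c,U_c)=0$. By \eqref{hI} and \eqref{om}, there is a fixed $R'$ such that eventually $h\ge\frac13$ and $\tilde h-\omega\ge\frac14$ on $[R',\infty)$. There $U\le2$ by \eqref{avg}. On $[x_1,R']$, Lemma \ref{sign} shows that eventually $m<1$ and $h>h_0$. The inequality $2xm'\le2-3m$ then keeps $m<1$ on $[R',\infty)$. So the truncation is inactive, and \eqref{eqx} holds, for all sufficiently small $d$ and $\kappa$.

\emph{Step 5: decay.} By \eqref{hI} and \eqref{Gest}, $h-\omega=\frac12+O(1/x)$. Put $\bar m(x)=\sup_{t\ge x}m(t)$. For large $x$, \eqref{avg} gives $U\le(1+C/x)\bar m$, and hence
\[
2xm'\le(1+C/x)\bar m-3m.
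\]
Thus $m'<0$ at every large $x$ where $m\ge\frac12\bar m$.

Suppose $m(x)<\bar m(x)$ for some large $x$. Choose $t>x$ with $m(t)>\max\{m(x),\frac12\bar m(x)\}$. At a maximum point of $m$ in $[x,t]$ we then have $m'\ge0$ and $m\ge\frac12\bar m$, a contradiction. So $\bar m=m$ for large $x$, and $2xm'\le(-2+C/x)m$. It follows that $m$ and $U$ are $O(1/x)$. Therefore $U(\sigma_1r^2)$ is a profile.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\varepsilon_0$ be as in Lemma \ref{PC}. Let $\varepsilon_1$ be given by Lemma \ref{PB} for the interval $[\varepsilon_0,\varepsilon_0+L]$, and put $\varepsilon=\min\{\varepsilon_0,\varepsilon_1,\frac12\}$. Assume $\sigma_1\le L$ and \eqref{cond}.

If $b<a$, Lemma \ref{PA} gives a profile. If $b\ge a$, then $\kappa<\varepsilon$. In that case a profile is given by Lemma \ref{PC} when $\sigma_1\le\varepsilon_0$, and by Lemma \ref{PB} otherwise. Lemma \ref{crit} now yields all assertions of the theorem. \qed

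\end{document}
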